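# Exact ageing exponents and fluctuation-dissipation ratio of the Ising chain with Kawasaki dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute two-time correlation and response functions of the Ising-Kawasaki chain at vanishingly small temperature, where domains diffuse at a rate inversely proportional to their length. For an open chain of $2L$ spins observed at the end of coarsening, the autocorrelation with an earlier time $s\ll L^3$ is $1/L+4s/L^3$, and the thermoremanent magnetization is $2s/L^3$. At large $s$ the first formula is derived with a slight spatial smoothing. In this geometry the exponents are thus exactly $\lambda=1$ and $\lambda'=3$, and the response has no ultimate regime. The limiting fluctuation-dissipation ratio is $1/2$ in both the intermediate and the ultimate regimes. On a ring of any length, we show that the fluctuation-dissipation plot of suitable block spins tends to a straight line of slope $1/2$. The derivations rest on an exact fourth-order equation of motion and use no closure approximation.

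## I. Introduction

A ferromagnet quenched to its critical point ages. Its autocorrelation $C(t,s)$ and response $R(t,s)$ depend on both times, through the growing length $L(t)$ [1,2]. The departure from equilibrium is measured by the ratio $X=R/\partial_sC$, where a factor of temperature is absorbed in $R$, and by its limit $X_\infty$ for $1\ll s\ll t$. For non-conserved dynamics, $X_\infty=1/2$ for the free field [3] and for the Glauber chain [4].

Conserved dynamics is less well understood. Majumdar, Huse and Lubachevsky argued that $C(t,0)\sim L(t)^{-\lambda}$ with $\lambda=d$ [5]. For $s$ in the scaling regime, $C(t,s)\sim(L(s)/L(t))^{\lambda'}$, with $\lambda'\ge3/2$ in one dimension [6]. Godrèche, Krzakala and Ricci-Tersenghi [7] simulated the chain and found an *intermediate* regime with $\lambda'\simeq2.5$, followed by an *ultimate* regime where $C(t,s)\sim1/L(t)$. They expected the response to have an ultimate regime too, with its own value of $X_\infty$.

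Sire [8] then solved the $O(\infty)$ model. On the basis of a heuristic argument and of simulations, he conjectured that the chain has $\lambda'=3$, with a crossover at $L(t)\sim s^{1/2}$. The response is known for the conserved spherical model [9], but for the chain it has been studied by simulations and scaling arguments. Refs. [10,11] reported the same behaviour as for Glauber dynamics, which would imply $X_\infty=1/2$. Ref. [7] found different fluctuation-dissipation plots for the two dynamics, and left $X_\infty$ undetermined.

Our aim is to obtain these quantities analytically for the interacting chain. We use the plateau which $C(t,s)$ reaches as $t\to\infty$ in a finite system. According to finite-size scaling, the system size then takes the place of $L(t)$, as has been verified exactly for the Glauber chain [12]. For an open Kawasaki chain with final mean domain length $L$ we find

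$$
C(\infty,s)\simeq\frac1L+\frac{4s}{L^3},\qquad R(\infty,s)\simeq\frac{2}{L^3},\qquad X_\infty=\frac12 . \tag{1}
$$

Section II defines the dynamics and the response, and section III derives the equation of motion. Section IV establishes (1), with precise ranges of validity. Section V treats finite observation times on a ring containing many domains.

## II. Linear response in the zero-temperature limit

### A. Domain dynamics

As $T\to0$, with time counted in units of $e^{4/T}$, Kawasaki dynamics reduces to the diffusion of whole domains [13]. A spin detaches from one wall and occasionally reaches the next, which shifts the domain it has crossed by one site. As in refs. [5,8,14], we take this domain dynamics as the definition of the model. Its rates are the large-$\ell$ form of those induced by the heat-bath rule.

A domain $[a,b]$, of length $\ell=b-a+1$, has two moves, each of rate $r=1/(2\ell)$:

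- a right hop exchanges $\sigma_a$ and $\sigma_{b+1}$;
- a left hop exchanges $\sigma_{a-1}$ and $\sigma_b$.

When a domain shrinks to zero, its neighbours merge. The system has $N$ sites, and the initial spins are independent and unbiased. On a ring all domains are mobile. On an open chain the two end domains do not hop, because a spin entering them finds no second wall, but they can shrink and disappear. Uniform configurations are frozen.

### B. Response function

Let $\mathcal L$ be the generator, and $\delta F$ the change of an observable $F$ in a hop. Define

$$
\Gamma(F,G)=\sum_{\rm hops}r\,\delta F\,\delta G,\qquad m_F(s)=F(s)-F(0)-\int_0^s du\,\mathcal LF(u). \tag{2}
$$

Then $m_F$ is a martingale, and $\langle m_F(s)m_G(s)\rangle=\int_0^sdu\,\langle\Gamma(F,G)\rangle_u$.

A field $h\varphi_x$ couples to $B=\sum_x\varphi_x\sigma_x$. We let it multiply each rate by $\exp(h\,\delta B/2T)$, as detailed balance allows. Section IV C examines this choice. First-order perturbation theory gives the response of an observable $A$, multiplied by $T$:

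$$
R_{AB}(t,s)=\tfrac12\big\langle\Gamma(e^{(t-s)\mathcal L}A,B)\big\rangle_s,\qquad
\rho_{AB}(t,s)\equiv\int_0^sdu\,R_{AB}(t,u)=\tfrac12\langle A(t)\,m_B(s)\rangle. \tag{3}
$$

Here $\rho$ is the thermoremanent magnetization. With $C_{AB}(t,s)=\langle A(t)B(s)\rangle$, eqs. (2) and (3) give the known relation [3,11]

$$
\partial_sC_{AB}(t,s)=2R_{AB}(t,s)+\langle A(t)\,\mathcal LB(s)\rangle. \tag{4}
$$

Any departure of $X$ from $1/2$ comes from the last term.

## III. An exact equation of motion

We write $\nabla$ and $\Delta$ for the lattice gradient and Laplacian, and $\ell_x$ for the length of the domain containing $x$. The letters $c,c'$ denote positive constants which may change from line to line, and $\lesssim$ denotes an inequality up to such a constant.

A *bump of width $w$* is a profile $\varphi_x\propto\Phi(x/w)$ with $\sum_x\varphi_x=1$, where $\Phi\ge0$ is a fixed smooth function supported in $(-\frac12,\frac12)$. For large $w$, $\|\nabla^k\varphi\|_1$ is of order $w^{-k}$ and $\|\nabla^k\varphi\|_2^2$ is of order $w^{-2k-1}$.

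### A. Drift and noise

The two hops of $[a,b]$ change $B$ by $2\sigma_a(\varphi_{b+1}-\varphi_a)$ and $2\sigma_a(\varphi_{a-1}-\varphi_b)$. The sum of these changes is $2\sigma_a\sum_{x=a}^b\Delta\varphi_x$. Hence

$$
\mathcal LB=\sum_x\mu_x\,\Delta\varphi_x, \tag{5}
$$

where $\mu_x=\sigma_x/\ell_x$ on mobile domains and $\mu_x=0$ elsewhere. This includes the hops that destroy a domain.

The key observation is that $\mu$ is itself the Laplacian of a function determined by the local domain. On a mobile domain, set

$$
\kappa_x=\sigma_a\left[\frac14+\frac{(x-a)(b-x)}{2\ell}\right]. \tag{6}
$$

On the left and right end domains of an open chain, replace the second term by $(b-x)/2$ and $(x-a)/2$ respectively, and continue $\kappa$ linearly outside the chain. For a uniform configuration, set $\kappa=0$.

The bracket equals $1/4$ just inside a wall, and would equal $-1/4$ just outside it. The expressions for two adjacent domains therefore agree on both sites bordering their common wall. It follows that $\mu=-\Delta\kappa$ everywhere. Whenever $\Delta\varphi$ has finite support, we obtain

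$$
\mathcal LB=-\sum_x\kappa_x\,\Delta^2\varphi_x,\qquad|\kappa_x|\le\frac{\ell_x}2,\qquad|\nabla\kappa|\le\frac12. \tag{7}
$$

The drift of a spin is thus an exact fourth derivative.

The noise involves only one derivative. Let $\mathcal B$ be the set of $\ell$ bonds lying between the two sites exchanged in a hop. Then

$$
\Gamma(B,B')=\sum_{\rm hops}\frac2\ell\Big(\sum_{\mathcal B}\nabla\varphi\Big)\Big(\sum_{\mathcal B}\nabla\varphi'\Big). \tag{8}
$$

The bond $(x,x+1)$ takes part in at most two hops: the right hop of the domain of $x$, and the left hop of the domain of $x+1$. The Schwarz inequality gives the first of the bounds

$$
\Gamma(B,B)\le4\|\nabla\varphi\|_2^2,\qquad
\Gamma(B,B)\ge4\|\nabla\varphi\|_2^2-\sum_x\ell_x^2(\Delta\varphi_x)^2\quad\text{(ring)}. \tag{9}
$$

For the second, apply the Poincaré inequality to $\nabla\varphi$ on each set $\mathcal B$. The squared deviations of $\nabla\varphi$ from its mean on $\mathcal B$ sum to at most $(\ell^2/4)\sum_{x=a}^b(\Delta\varphi_x)^2$. For a uniform ring the lower bound is not positive, so it also holds.

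### B. Domain lengths

The growth law $L(t)\sim t^{1/3}$ is well known [13]. We need only a one-sided version, in the spirit of ref. [15]. In both geometries, uniformly in $x$ and $N$,

$$
{\rm Prob}\big(\ell_x(t)\ge2w\big)\le c\,e^{-c'w/(1+t)^{1/3}},\qquad\text{hence}\qquad
\langle\kappa_x(t)^2\rangle\le\langle\ell_x(t)^2\rangle\lesssim(1+t)^{2/3}. \tag{10}
$$

It suffices to consider $w^3$ larger than a large multiple of $1+t$. If $\ell_x\ge2w$, one of the two blocks of $w$ sites having $x$ as an endpoint is uniform. A bump placed on that block then has $|B(t)|=1$.

We bound the three parts of $B(t)$ in (2). By (7), the drift contributes at most $t\|\nabla^3\varphi\|_1/2\le1/3$. By Hoeffding's inequality, ${\rm Prob}(|B(0)|\ge1/3)\le2e^{-c'w}$. The martingale $m_B$ has jumps at most $J\lesssim1/w$, and by (9) its predictable variance is at most $V\lesssim t/w^3$. The Bernstein-Freedman inequality [16],

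$$
{\rm Prob}(|m_B|\ge y)\le2\exp\!\big[-y^2/(2V+2Jy)\big],
$$

taken at $y=1/3$, completes the proof of (10).

## IV. Results for the open chain at the end of coarsening

We label the sites symmetrically, $x=-\frac{N-1}2,\dots,\frac{N-1}2$. As in ref. [7], the autocorrelation and autoresponse are averaged over sites:

$$
C(t,s)=\frac1N\sum_x\langle\sigma_x(t)\sigma_x(s)\rangle,\qquad R(t,s)=\frac1N\sum_xR_{\sigma_x\sigma_x}(t,s).
$$

### A. Final state

The magnetization $M=\sum_x\sigma_x$ is conserved. While there are at least three domains, the second one can hop until the first disappears. A non-uniform chain therefore ends in one of the two configurations

$$
\sigma_x={\rm sgn}(x+M/2)\qquad\text{or}\qquad\sigma_x=-{\rm sgn}(x-M/2).
$$

The final mean domain length is $L=N/2$.

By (5), the dipole moment $P=\sum_xx\,\sigma_x$ is a martingale. The related role of the centre of mass in continuum models is discussed in ref. [17]. In the two final states, $P=\pm P_*$ with $P_*=(N^2-M^2)/4$. As in the gambler's ruin problem, their probabilities, given the configuration at time $s$, are $(1\pm P(s)/P_*)/2$. Hence

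$$
\langle\sigma_x(\infty)\mid\sigma(s)\rangle=\alpha_x+\psi_x\frac{P(s)}{P_*}, \tag{11}
$$

where

$$
\alpha_x=\frac{{\rm sgn}(x+M/2)-{\rm sgn}(x-M/2)}2,\qquad
\psi_x=\frac{{\rm sgn}(x+M/2)+{\rm sgn}(x-M/2)}2 .
$$

These profiles satisfy $\sum_x\alpha_x=M$ and $\sum_xx\psi_x=P_*$. For uniform chains, terms containing $1/P_*$ are omitted.

Let $U=\sum_x\psi_x\sigma_x$. The profile $\psi$ has unit steps on the two bonds located at $\pm M/2$. In (8) the factor $1/\ell$ cancels against $\sum_{\mathcal B}\nabla x=\ell$, and so

$$
\Gamma(P,U)=8\theta. \tag{12}
$$

Here $\theta$ is the fraction of the four sites $\pm M/2\pm1/2$, counted with multiplicity, that lie in mobile domains.

In asymptotic estimates we discard the event $|M|>N/8$, whose probability is exponentially small. Then $\theta=1$ unless an end domain is longer than $N/4$. By (10), this has probability at most $c\exp[-c'N/(1+s)^{1/3}]$.

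### B. Autocorrelation

We first show that

$$
C(\infty,0)=\frac2N\quad\text{for every }N\ge2,\qquad
\partial_sC(\infty,s)=\frac{32}{N^3}\big[1+O(1/N)\big]\quad\text{for }s\le N^{1/2}. \tag{13}
$$

We then extend this to all $s\ll N^3$.

*Initial value.* Let $\langle\cdot\rangle_M$ denote the average at fixed $M$. The initial spins are then exchangeable, with $\langle\sigma_x\rangle_M=M/N$ and $\langle\sigma_x\sigma_y\rangle_M=\gamma=(M^2-N)/[N(N-1)]$ for $x\ne y$. Thus $\langle P\sigma_x\rangle_M=(1-\gamma)x$. Since $\langle M^2\rangle=N$, eq. (11) gives

$$
C(\infty,0)=\frac1N\Big\langle\frac{M^2}N+1-\gamma\Big\rangle=\frac2N .
$$

*Dependence on the waiting time.* Combining (3), (4), (7), (11) and (12), we obtain the exact relation

$$
\partial_sC(\infty,s)=\frac{32}N\Big\langle\frac{\theta(s)}{N^2-M^2}\Big\rangle+D(s),\qquad
D(s)=-\frac1N\sum_x\big\langle\kappa_x(s)\,\Delta^2\sigma_x(\infty)\big\rangle. \tag{14}
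$$

The final configuration is continued outside the chain by its end spins. For $s\le N^{1/2}$ the first term is $32N^{-3}[1+O(1/N)]$.

Call a quantity *negligible* if, after averaging over $M$, it is smaller than any power of $1/N$. We now show that $D(s)$ is negligible for $s\le N^{1/2}$. By (11),

$$
D(s)=-\frac1N\Big\langle\sum_x\Big[\Delta\alpha_x\,\Delta\langle\kappa_x(s)\rangle_M+\frac{\Delta\psi_x}{P_*}\,\Delta\langle P(s)\kappa_x(s)\rangle_M\Big]\Big\rangle .
$$

It is therefore enough to show that $\langle\kappa_x\rangle_M$ and $\langle P\kappa_x\rangle_M$ are affine in $x$ for $|x|\le N/8$, up to negligible terms.

Set $\Lambda=N^{1/5}$. By (10), a domain longer than $\Lambda$ is present at any given time $u\le s+1$ with negligible probability. The total hopping rate is at most $N$, so every configuration survives for a time $1/N$ with probability at least $1/e$. The probability of ever meeting such a domain before time $s$ is then negligible as well.

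We may thus generate the dynamics by attaching two Poisson clocks of rate $1/(2\ell)$ to every interval of length $\ell\le\Lambda$. When a clock rings, its interval hops if it is a mobile domain. Each clock involves at most $\Lambda+2$ sites, and the clocks involving a given site have total rate at most $3\Lambda$. Followed backwards in time, the interval on which a given spin depends grows on each side by at most $\Lambda+1$, at a rate at most $3\Lambda$. Except with negligible probability, its length stays $O(N^{9/10})$.

Consequently $\kappa_x(s)$ can be replaced by the translate $\tilde\kappa_x$ of a fixed function of the initial spins and clocks in a window of radius $N/10$ around $x$. All quantities have moments bounded by powers of $N$, so the error is negligible. Writing $P(s)=P(0)+m_P(s)$, we have three averages to examine.

- The average $\langle\tilde\kappa_x\rangle_M$ does not depend on $x$, by exchangeability.
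- For the same reason $\langle\sigma_y(0)\tilde\kappa_x\rangle_M=g_\infty+g(y-x)$, where $g$ vanishes outside the window. Hence $\langle P(0)\tilde\kappa_x\rangle_M$ is affine in $x$.
- The martingale $m_P$ is a sum of integrals with respect to the compensated clocks. Clocks outside the window contribute zero to $\langle m_P\tilde\kappa_x\rangle_M$. For a clock inside it, the integrand is $0$ or $\pm2\ell$ according to the nearby spins, and can be localized in the same way. The enlarged window still avoids the ends of the chain, so this average does not depend on $x$.

This proves (13).

*The full range of waiting times.* The intermediate regime corresponds to $s\gg N^2$, beyond the range of (13). To reach it, replace the final spin by $\bar\sigma_x=\sum_z\varphi_z\sigma_{x+z}(\infty)$, where $\varphi$ is a bump whose width obeys

$$
N^2(1+s)^{1/3}\ll w^3\ll N^3. \tag{15}
$$

Such a width exists for every $s\ll N^3$. The replacement changes only the vanishing fraction $w/N$ of the spins that lie near the final wall. The corresponding autocorrelation satisfies

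$$
\bar C(\infty,0)=\frac2N[1+o(1)],\qquad\partial_s\bar C(\infty,s)=\frac{32}{N^3}[1+o(1)], \tag{16}
$$

independently of the width and shape of the bump.

Indeed, (11) holds with smoothed profiles, for which $\sum_x\bar\alpha_x=M$ and $\sum_xx\bar\psi_x=P_*+O(wN)$. This gives the initial value. The profile $\bar\psi$ still increases from $-1$ to $1$. Hence $0\le\Gamma(P,\bar U)\le8$, and the value is $8$ unless an end domain is longer than $N/4$.

It remains to bound the drift term. The quantity $\Delta^2\bar\sigma_x$ is $O(w^{-4})$ and vanishes for $|x|>|M|/2+w+2$. The Schwarz inequality, eq. (10) and the Gaussian tail of $M$ give

$$
|\bar D(s)|\lesssim\frac{(w+N^{1/2})(1+s)^{1/3}}{Nw^4}.
$$

By (15) this is $o(N^{-3})$, which proves (16).

With $L=N/2$, eqs. (13) and (16) give the first formula of (1). It has the additive form proposed by Sire [8]. Since $s\propto L(s)^3$, its two terms have the exponents

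$$
\lambda=1,\qquad\lambda'=3,
$$

and they are equal at $L=2\sqrt s$. Ref. [7] introduced a crossover function through $C=L^{-1}g(L^{\lambda'-1}/L(s)^{\lambda'})$. Writing $L(s)=A_0s^{1/3}$, we find here $g(y)=1+4/(A_0^3\,y)$.

### C. Response and fluctuation-dissipation ratio

The response needs no smoothing. For all $N$ and $s$, eqs. (3), (11) and (12) give

$$
R(\infty,s)=\frac{16}N\Big\langle\frac{\theta(s)}{N^2-M^2}\Big\rangle
=\frac{16}{N^3}\Big[1+O(1/N)+O\big(e^{-c'N/(1+s)^{1/3}}\big)\Big]. \tag{17}
$$

Hence $\rho(\infty,s)\simeq2s/L^3$ for all $s\ll L^3$. The response keeps the exponent $3$ on both sides of the crossover, so it has no ultimate regime.

Comparing (17) with (13), we obtain

$$
X(\infty,s)=\frac12+O(1/N)\qquad(s\le N^{1/2}). \tag{18}
$$

For the smoothed spin, $\Gamma(P,\bar U)=8$ gives $\bar R\simeq16/N^3$ as well. By (16), its ratio tends to $1/2$ for all $s\ll N^3$. The limiting ratio is therefore the same in the two regimes, contrary to the expectation of ref. [7].

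The estimator often used in simulations behaves differently:

$$
\frac{\rho(\infty,s)}{\bar C(\infty,s)}\simeq\frac12\,\frac{4s}{L^2+4s}. \tag{19}
$$

It gives $X_\infty$ in the intermediate regime, and tends to zero in the ultimate one.

We finally examine the coupling to the field, a difficulty raised in ref. [7]. A spin crossing a domain also feels the field inside it. Treat the $\ell$ bonds between the exchanged sites $y$ and $y+\ell$ as resistances in series. For a spin of sign $-\sigma_a$ starting from the site $y_0$, the bond $(x,x+1)$ has, to first order in $h$, the resistance $2\exp[\sigma_ah(\varphi_x+\varphi_{x+1}-2\varphi_{y_0})/T]$. The hopping rate becomes

$$
\frac1{2\ell}\Big[1+\frac hT\Big(\frac{\delta B}2+\omega\Big)\Big],\qquad
\omega=\frac{\sigma_a}\ell\sum_{j=1}^{\ell-1}j(\ell-j)\,\Delta\varphi_{y+j}.
$$

In the computation of $R$, the term $\Gamma(P,U)/2=4\theta$ is then supplemented by

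$$
\sum_{\rm hops}r\,\omega\,\delta P=\sum_x\zeta_x\,\Delta\psi_x,
$$

where $\zeta_x=(2x-a-b)/\ell$ on mobile domains and $\zeta_x=0$ elsewhere.

For $s\le N^{1/2}$, the localization above shows that $\langle\zeta_x\rangle_M$ does not depend on $x$ near the centre, so the extra term is negligible. For the smoothed spin it is $O(1/w)$ at all times, because $|\zeta_x|<1$. The ratio $1/2$ is unchanged in both cases.

## V. Results for the ring at finite times

We now take the observation time $t$ finite, and allow many domains to be present. Throughout this section $s\ge1$.

### A. Fluctuation-dissipation plot of block spins

Let $B$ be the block spin defined by a bump of width $w\le N$. Denote its autocorrelation by $C_w$ and its thermoremanent magnetization by $\rho_w$. We show that, for $s^{1/3}\ll w\ll s^{2/5}$,

$$
\sup_{t\ge s}\frac{\big|\rho_w(t,s)-\tfrac12C_w(t,s)\big|}{C_w(s,s)}\longrightarrow0\qquad(s\to\infty). \tag{20}
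$$

The convergence is uniform in $N$, so the thermodynamic limit may be taken first. The range of $t$ includes times at which the block is much smaller than a domain.

Set $\varepsilon=s^{1/3}/w\ll1$. By (7) and (10), the drift $\int_0^sdu\,\mathcal LB$ has root mean square $O(\varepsilon^4)$. Since $|B|\le1$, integrating (4) gives

$$
|C_w(t,s)-C_w(t,0)-2\rho_w(t,s)|\lesssim\varepsilon^4\qquad\text{for all }t\ge s. \tag{21}
$$

By (9) and (10),

$$
\langle m_B(s)^2\rangle=4s\|\nabla\varphi\|_2^2\,\big[1+O(\varepsilon^2)\big], \tag{22}
$$

which is of order $\varepsilon^3$.

Next, $|C_w(t,0)|\le\langle B(0)^2\rangle^{1/2}\lesssim w^{-1/2}$, which is $o(\varepsilon^3)$ when $w\ll s^{2/5}$. The martingale then dominates $B(s)$, so $C_w(s,s)$ is of order $\varepsilon^3$. Dividing (21) by it proves (20).

On any finite ring, $C_w(t,s)$ tends to $1/N\ll\varepsilon^3$ as $t\to\infty$. The normalized plot therefore traces the whole segment of slope $1/2$, down to the origin. This is the conserved analogue of the linear plots found for long-wavelength observables of the Glauber chain [18].

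The same estimates locate the crossover in the infinite system. For fixed $t/s$ and any $w\gg t^{1/3}$, they give

$$
C_w(t,s)=\|\varphi\|_2^2+4s\|\nabla\varphi\|_2^2\,[1+o(1)].
$$

This is the smoothed form of a two-time structure factor $1+4sq^2$. Its crossover length is again $2\sqrt s$.

### B. Autocorrelation and response of a single spin

Write $N=Kt^{1/3}$ with $K\ge1$, so that $K$ measures the number of domains at time $t$, and let $s\le t/2$. Set $C_x(t,s)=\langle\sigma_x(t)\sigma_0(s)\rangle$, and define $R_x$ and $\rho_x$ similarly. For every $x$, including $x=0$, we show that

$$
|\partial_sC_x(t,s)-2R_x(t,s)|\le\frac{c_K}s\Big(\frac st\Big)^{4/3},\qquad
|\rho_x(t,s)|\le c_K\Big(\frac st\Big)^{1/2}, \tag{23}
$$

where $c_K$ grows at most as a power of $K$.

Consider the functions of the configuration that are multiplied by $e^{iq}$ under a unit translation, with $|q|\le\pi$. Let $\|\cdot\|_q$ be the operator norm on this space, for the supremum norm. The Appendix shows that, for each $p\ge0$,

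$$
\sum_q|q|^p\,\big\|e^{(t-s)\mathcal L}\big\|_q\lesssim K^{14(p+1)}N^{-p}. \tag{24}
$$

Expand $\sigma_x=\sum_qe^{iqx}f_q$, where $|f_q|\le1$. By (7) and translation invariance, the last term of (4) equals $-\langle\kappa_0\,\Delta^2e^{(t-s)\mathcal L}\sigma_x\rangle_s$. Eq. (24) with $p=4$, together with (10), gives the first bound in (23).

By (3) and translation invariance, $2\rho_x=\sum_qe^{iqx}\langle(e^{(t-s)\mathcal L}f_q)(s)\,m_{f_{-q}}(s)\rangle$. Eq. (9) gives $\langle|m_{f_q}(s)|^2\rangle\le4sq^2/N$. The second bound then follows from (24) with $p=1$.

At fixed $K$, however large, (23) has two consequences.

First, the ultimate regime exists. Conservation gives $\sum_xC_x(t,0)=1$, so $\max_xC_x(t,0)\ge K^{-1}t^{-1/3}$. By (23), both $C_x(t,s)-C_x(t,0)$ and $\rho_x(t,s)$ are $O((s/t)^{1/2})$. For $t\gg s^3$ they are uniformly small compared with this maximum. The correlation profile then forgets $s$, and the response has no part of comparable size.

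Second, the error in the first bound corresponds to an exponent $4$. If $\partial_sC\sim s^{-1}(s/t)^{\lambda'/3}$ with any $\lambda'<4$, it follows that $X(t,s)\to1/2$ as $t/s\to\infty$. This conclusion is conditional, but the condition is met by both published numerical estimates, $2.5$ [7] and $3$ [8].

## VI. Conclusion

In the domain dynamics of the Kawasaki chain, the drift of a spin is a fourth derivative, while the noise is a first derivative whose long-wavelength strength does not depend on time. The dipole moment is a martingale, and it determines the statistics of the final state of an open chain.

At the end of coarsening, this gives the two autocorrelation regimes with their exact amplitudes. The exponents are $\lambda=1$ and $\lambda'=3$, in agreement with the conjecture of ref. [8] rather than with the value $5/2$ suggested in ref. [7]. The response has a single regime, and $X_\infty=1/2$ on both sides of the crossover. The same ratio governs block spins on a ring of any length. In these settings the Kawasaki and Glauber chains share the same limiting ratio, which does not require their full fluctuation-dissipation plots to coincide.

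We have not computed the single-spin scaling functions with $N\to\infty$ taken first. Transferring the exponents of section IV to that order of limits relies on finite-size scaling, which we have not proved. Nor have we treated two dimensions. The drift of model B is a total Laplacian in any dimension, and we conjecture that $X_\infty=1/2$ for conserved critical dynamics in general. This would be consistent with the indication in ref. [7] that the two-dimensional Kawasaki ratio exceeds the Glauber value $0.33$.

## Appendix: Damping of short wavelengths

We prove (24). Let $q\ne0$. Functions of momentum $q$ vanish on uniform configurations. For even $n\ge2$, let $\mathcal L_n$ generate the dynamics of $n$ domains, killed when a domain disappears, and set $k_n(u)=\|e^{u\mathcal L_n}\|_q$.

After a time $u_n$, a system started with $n$ domains either still has $n$ of them or has at most $n-2$. Since $e^{u\mathcal L}$ is a contraction, induction on $n$ gives

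$$
\|e^{u\mathcal L}\|_q\le\sum_nk_n(u_n)\qquad\text{whenever}\qquad\sum_nu_n\le u. \tag{A1}
$$

Fix $M$, and label the domains starting from a plus domain. A configuration is specified by the position of that domain and by the shape $(\ell_1,\dots,\ell_n)$. Extend functions by zero to shapes with some $\ell_i\le0$. The right hops $S_i$ then act as commuting shifts. A hop and its reverse have the same rate, which is at least $1/(2N)$. Thus $\mathcal L_n$ is symmetric for the counting measure, and

$$
-(f,\mathcal L_nf)\ge\frac1{2N}\sum_i\|S_if-f\|_2^2. \tag{A2}
$$

We bound this sum from below in two ways.

- The product of the $S_i$ over odd $i$ is the unit translation. The triangle and Schwarz inequalities give the lower bound $(2/n)|e^{iq}-1|^2\|f\|_2^2$.
- For $n\ge4$, $S_{i-1}$ changes $\ell_i$ by one. Hardy's inequality gives $\|S_{i-1}f-f\|_2^2\ge\|f/\ell_i\|_2^2/4$. Moreover $\sum_i\ell_i^{-2}\ge n^3/N^2$.

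The lowest eigenvalue of $-\mathcal L_n$ at momentum $q$ therefore obeys

$$
E_n\ge c\Big(\frac{q^2}{nN}+\frac{n^3}{N^3}\Big). \tag{A3}
$$

This also holds for $n=2$, because $|q|\ge2\pi/N$.

We pass to the supremum norm by Nash's method [19]. There are at most $N^d$ shapes, in a lattice of dimension $d=n-2$ with basis $S_2,\dots,S_{n-1}$. Splitting Fourier space at the cube of half-side $k_0\le\pi$ gives

$$
\|g\|_2^2\le(k_0/\pi)^d\|g\|_1^2+(\pi/2k_0)^2\|\nabla g\|_2^2 .
$$

Choose $k_0$ so that the first term is $\|g\|_2^2/2$. For $d\ge2$ this yields $\|g\|_2^{2+4/d}\le\|\nabla g\|_2^2\,\|g\|_1^{4/d}$.

Let $W(u)$ be the squared $\ell^2$ norm of the distribution of the killed shape process. By (A2), $W'\le-W^{1+2/d}/N$, so $W(u/2)\le(dN/u)^{d/2}$. We use this bound with the Schwarz inequality over one half of the time, and (A3) over the other half. The result, also valid for $d=0$, is

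$$
k_n(u)\le(nN^3/u)^{(n-2)/4}\,e^{-E_nu/2}.
$$

Take $u_n=n^{-3/2}\,t/2$, whose sum over even $n$ is less than $t/2\le t-s$. Set $Q=|q|N$, and note that $n^{3/2}+Q^2n^{-5/2}\ge Q^{3/4}$. Then (A1) gives

$$
\big\|e^{(t-s)\mathcal L}\big\|_q\le e^{-c'Q^{3/4}/K^3}\sum_n(nK)^ne^{-c'n^{3/2}/K^3}\le\exp\big(cK^7-c'Q^{3/4}/K^3\big).
$$

The last step holds because the decaying factor dominates once $n$ exceeds a constant times $K^6\ln^2(2K)$. We use this bound for $Q$ larger than a constant times $K^{14}$, and the trivial bound $1$ for the remaining momenta. Summing over $q$ proves (24).
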